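\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.35in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\fS}{\mathfrak{S}}
\renewcommand{\O}{\mathcal{O}}

\begin{document}
\title[Finite Hilbert stability via grid curves]
{Finite Hilbert stability of canonical curves of even genus via grid curves}
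\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alper, Fedorchuk and Smyth that, in even
genus, the Hilbert points of degree $m\geq 2$ of a general canonical curve, and of
a general trigonal canonical curve, are all semistable. We specialize to a union
of rulings of $\PP^1\times\PP^1$. Its symmetry reduces the problem to a rational
normal curve and a projective frame, where Kempf's theorem applies at once. The
same argument gives stability for $m\geq 3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Alper, Fedorchuk and Smyth established the semistability of the finite Hilbert
points of a general canonical curve of even genus in \cite{AFS-even}, and
published this result together with its odd-genus counterpart in \cite{AFS}. The
purpose of this paper is to give a simpler proof.

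\begin{theorem}[Main Result]\label{T:main}
Let $g\geq 4$ be even. The canonical model of a general smooth curve of genus $g$
has semistable $m^{th}$ Hilbert point for all $m\geq 2$.
\end{theorem}

The theorem guarantees that certain GIT quotients, expected to occur in the
Hassett-Keel program for $\overline{M}_g$, are non-empty; this motivation is
explained in \cite{AFS}. Since semistability is an open condition, one good
example in each genus $g=2k$ is enough. The example used in \cite{AFS-even,AFS} is
the balanced double $A_{2k+1}$-curve, a divisor of class $(3,k+1)$ on
$\PP^1\times\PP^1$. Its canonical representation is multiplicity-free, so by an
idea of Morrison and Swinarski \cite{MS}, Kempf's theory \cite{Kempf} reduces the
question to a single maximal torus. The bulk of the proof is then a construction
of several families of monomial bases and a count of the variables occurring in
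them. It treats $m=2$ and $m\geq 3$ separately, and in the latter case depends on
the parity of $k$. For $m=2$, Fedorchuk and Jensen \cite{FJ} found short geometric
arguments. One of these identifies the second Hilbert point of a $(3,k+1)$-curve
with that of the homogeneous surface $\PP^1\times\PP^1$.

We keep the strategy of \cite{AFS-even}, and even the linear system, but choose a
different member of it. A \emph{grid curve} is the union of three fibers of one
ruling of $\PP^1\times\PP^1$ and $k+1$ fibers of the other
(Figure~\ref{F:grid}). The symmetric group $\fS_3$ permutes the three fibers, and
this allows us to assume that a destabilizing one-parameter subgroup of $\SL(2k)$
consists of two copies of a one-parameter subgroup of $\SL(k)$. A basis of the
$m$-canonical forms on the grid can be assembled from three copies of a basis for
the rational normal curve in $\PP^{k-1}$ and $m-2$ copies of a basis for $k+1$
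points on that curve. The rational normal curve and the $k+1$ points are both
semistable, because their symmetry groups act irreducibly. The grid is therefore
semistable too.

The argument is uniform in $k$ and $m$, and it requires no explicit monomial
bases. The rational normal curve already supplies a part of the basis in
\cite{AFS-even}. What is new is that, for the grid, the remaining part also comes
from a semistable configuration. Grid curves are limits of smooth trigonal curves,
so we recover the sharper form of the theorem proved in \cite{AFS-even}.

\begin{theorem}[Semistability of trigonal curves]\label{T:trigonal}
Let $g\geq 4$ be even. The canonical model of a general smooth trigonal curve of
genus $g$ has semistable $m^{th}$ Hilbert point for all $m\geq 2$.
\end{theorem}

Section~\ref{S:grid} describes the pluricanonical forms and the symmetry of a grid
curve. Section~\ref{S:bases} recalls Kempf's theorem and proves
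Theorems~\ref{T:main} and~\ref{T:trigonal}. In Section~\ref{S:stability}, which is
not needed for these proofs, we show that ``semistable'' can be replaced by
``stable'' in both theorems when $m\geq 3$. In \cite{AFS}, stability is obtained
for bicanonical curves only.

The ground field is $\CC$ throughout, and $\PP E$ denotes the projective space
whose space of linear forms is $E$.

\section{The grid curve}\label{S:grid}

Fix $k\geq 2$ and put $g=2k$. Let $S=\PP^1\times\PP^1$, with coordinates $[x:y]$
and $[s:t]$. Write $P_d$ for the space of forms of degree $d$ in $s,t$, with
$P_d=0$ if $d<0$, and set
\[
U=P_{k-1},\qquad V=\HH^0(S,\O(1,k-1))=xU\oplus yU.
\]
These spaces have dimensions $k$ and $2k$, and $V$ embeds $S$ in $\PP V$. Given
$m$, we always write $n=m(k-1)$.

Choose $h\in P_{k+1}$ with distinct roots, for instance $h=s^{k+1}+t^{k+1}$. Our
grid curve is
\[
C=\{(x^3+y^3)\,h(s,t)=0\}\subset S.
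\]

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[scale=0.8]
\foreach \j in {0,1,2} {\draw[very thick] (-0.6,\j)--(5.6,\j);}
\foreach \i in {0,1,2,4,5} {\draw[very thick] (\i,-0.5)--(\i,2.5);}
\node at (3,0.5) {$\cdots$};
\node at (3,1.5) {$\cdots$};
\node[right] at (5.8,1) {$x^3+y^3=0$};
\node[below] at (2.5,-0.6) {$h(s,t)=0$};
\end{tikzpicture}
\caption{The grid curve of genus $2k$, with $3+(k+1)$ components}\label{F:grid}
\end{figure}

\begin{prop}\label{P:canonical}
Let $X\subset S$ be the curve defined by a non-zero form $F$ of bidegree
$(3,k+1)$. Then $X\subset\PP V$ is embedded by the complete linear system
$|\omega_X|$. For $m\geq 2$ we have
\begin{equation}\label{E:quotient}
\HH^0(X,\omega_X^m)=\HH^0(S,\O(m,n))\big/F\cdot \HH^0(S,\O(m-3,n-k-1)),
\end{equation}
and $\Sym^m V$ surjects onto this space.
\end{prop}

\begin{proof}
Adjunction gives $\omega_X=\O_X(1,k-1)$, so there are exact sequences
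\[
0\to \O_S(m-3,n-k-1)\xrightarrow{\ F\ }\O_S(m,n)\to\omega_X^m\to 0 .
\]
For $m=1$ the left-hand term is $\O_S(-2,-2)$, which has $\HH^0=\HH^1=0$. Hence
$\HH^0(X,\omega_X)=V$. For $m\geq 2$ it has $\HH^1=0$, since either $m-3=-1$ or
both of its degrees are non-negative. This proves \eqref{E:quotient}. Finally,
every monomial of bidegree $(m,n)$ is a product of $m$ monomials of bidegree
$(1,k-1)$.
\end{proof}

We compare $C$ with two subschemes of $\PP U=\PP^{k-1}$. Let $R\subset\PP U$ be
the rational normal curve, that is, the $[s:t]$-line embedded by $U$. Let
$D\subset R$ consist of the $k+1$ zeros of $h$. For $m\geq 2$ we have
$n-k-1\geq -1$, and so
\[
\HH^0(R,\O_R(m))=P_n,\qquad \HH^0(D,\O_D(m))=P_n/hP_{n-k-1},
\]
where $\O(1)$ is the hyperplane bundle of $\PP U$. These are quotients of
$\Sym^m U$ of dimensions $n+1$ and $k+1$.

\begin{lemma}\label{L:basis}
Let $m\geq 2$. Let $\B_R$ be a basis of $P_n$, and let $\B_D\subset P_n$ be a lift
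of a basis of $P_n/hP_{n-k-1}$. Then the forms
\begin{equation}\label{E:basis}
x^{m-j}y^j e,\qquad\text{where}\quad
\begin{cases}
e\in\B_R &\text{if } 0\leq j\leq 2,\\
e\in\B_D &\text{if } 3\leq j\leq m,
\end{cases}
\end{equation}
restrict to a basis of $\HH^0(C,\omega_C^m)$.
\end{lemma}

\begin{proof}
The forms \eqref{E:basis} are linearly independent on $S$, and their number is
\[
3(n+1)+(m-2)(k+1)=(m+1)(n+1)-(m-2)(n-k),
\]
which is the dimension of \eqref{E:quotient}. It remains to see that no linear
combination $G$ of them equals $(x^3+y^3)hQ$ with $Q\neq 0$. If one did, let $y^i$
be the highest power of $y$ in $Q$, and let $q\neq 0$ be the coefficient of
$x^{m-3-i}y^i$ in $Q$. The coefficient of $x^{m-3-i}y^{i+3}$ in $G$ would be $hq$.
But this coefficient lies in the span of $\B_D$, which contains no non-zero
multiple of $h$.
\end{proof}

Let $\zeta$ be a primitive cube root of unity. The substitutions
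\[
(x,y)\mapsto(\zeta x,\zeta^{-1}y),\qquad (x,y)\mapsto(y,x)
\]
fix $x^3+y^3$. They generate a subgroup $\fS_3\subset\GL(V)$ preserving $C$.

\begin{lemma}\label{L:invariant}
Every $\fS_3$-invariant subspace of $V$ has the form $xU'\oplus yU'$ for a
subspace $U'\subset U$.
\end{lemma}

\begin{proof}
The eigenspaces of the first substitution are $xU$ and $yU$, so an invariant
subspace has the form $xU'\oplus yU''$. The second substitution forces $U'=U''$.
\end{proof}

\section{Monomial bases and semistability}\label{S:bases}

Let $X\subset\PP E$ be a closed subscheme for which
$\Sym^mE\to\HH^0(X,\O_X(m))$ is onto, and let $N=h^0(X,\O_X(m))$. The $N^{th}$
exterior power of this map is a non-zero vector
$\xi\in(\bigwedge^N\Sym^mE)^\vee$, well defined up to a scalar. The line $\CC\xi$
is the \emph{$m^{th}$ Hilbert point} $[X]_m$. It is \emph{semistable} if $0$ is
not in the closure of $\SL(E)\cdot\xi$.

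Let $\rho$ be a one-parameter subgroup of $\SL(E)$, and fix any basis of $E$
consisting of weight vectors. A \emph{monomial basis} for $X$ is a set $\B$ of $N$
monomials of degree $m$ in these vectors that maps to a basis of
$\HH^0(X,\O_X(m))$. Its weight $w_\rho(\B)$ is the sum of the weights of its
members. The monomial bases index the non-zero Pl\"ucker coordinates of $\xi$, and
$\rho(z)$ multiplies the coordinate indexed by $\B$ by $z^{-w_\rho(\B)}$. Thus
\begin{equation}\label{E:numerical}
\lim_{z\to\infty}\rho(z)\xi=0\quad\Longleftrightarrow\quad
w_\rho(\B)>0\ \text{ for every monomial basis }\B.
\end{equation}
In this case we say that $\rho$ \emph{destabilizes} $[X]_m$.

The \emph{weight filtration} of $\rho$ is $(E_{\leq a})_{a\in\ZZ}$, where
$E_{\leq a}$ is spanned by the vectors of weight at most $a$. As in
\cite{AFS-even}, the input from invariant theory is the following general theorem.
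In this section we need only the case $\Sigma=\{0\}$.

\begin{theorem}[Kempf {\cite[Theorem 3.4 and Corollary 3.5]{Kempf}}]\label{T:kempf}
Let $\xi$ be a vector in a representation of $\SL(E)$. Let $\Sigma$ be a closed
invariant cone that meets the orbit closure of $\xi$ but does not contain $\xi$.
Then there is a one-parameter subgroup $\rho_0$ of $\SL(E)$ such that:
\begin{enumerate}
\item for every one-parameter subgroup $\rho$ with the same weight filtration as
$\rho_0$, the limit $\lim_{z\to\infty}\rho(z)\xi$ exists and lies in $\Sigma$;
\item the stabilizer of the line $\CC\xi$ preserves this weight filtration.
\end{enumerate}
\end{theorem}

The stabilizer of the filtration is Kempf's optimal parabolic subgroup. It depends
equivariantly on $\xi$ and, because $\Sigma$ is a cone, is unchanged when $\xi$ is
rescaled. This is why (2) holds for the line and not just for the vector. We use
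the theorem through a standard consequence; compare \cite[Section~5]{Kempf} and
\cite[Section~4]{MS}.

\begin{prop}\label{P:symmetry}
Suppose that $X\subset\PP E$ is preserved by a reductive subgroup
$H\subset\GL(E)$, possibly finite. If $[X]_m$ is not semistable, then it is
destabilized by a one-parameter subgroup with $H$-invariant weight spaces. In
particular, $[X]_m$ is semistable if $H$ acts irreducibly on $E$.
\end{prop}

\begin{proof}
Apply Theorem~\ref{T:kempf} with $\Sigma=\{0\}$. Each element of $H$ is a scalar
multiple of an element of $\SL(E)$ fixing $[X]_m$, so $H$ preserves the weight
filtration of $\rho_0$. Choose an $H$-invariant complement to $E_{\leq a-1}$ in
each $E_{\leq a}$, and let $\rho$ act on it with weight $a$. Then $\rho$
destabilizes $[X]_m$ by part (1) of the theorem. If $E$ were irreducible, $\rho$
would have a single weight, necessarily $0$, and could not be destabilizing.
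\end{proof}

\begin{theorem}\label{T:grid}
The grid curve $C\subset\PP V$ has semistable $m^{th}$ Hilbert point for all
$m\geq 2$.
\end{theorem}

\begin{corollary}\label{C:main}
Theorems~\ref{T:main} and~\ref{T:trigonal} hold.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{C:main}]
By Proposition~\ref{P:canonical}, the map $X\mapsto[X]_m$ is a morphism on the
whole linear system $|\O_S(3,k+1)|$. Semistability is open, so
Theorem~\ref{T:grid} shows that $[X]_m$ is semistable for a general member $X$.
Such an $X$ is a smooth canonical curve of genus $2k$, and it has degree $3$ over
the $[s:t]$-line. The open subset of $M_g$ of non-hyperelliptic curves with
semistable $m^{th}$ Hilbert point therefore meets the trigonal locus. Both $M_g$
and the trigonal locus are irreducible, so this subset is dense in each. (One open
set serves for all $m$ at once; see Remark~\ref{R:uniform}.)
\end{proof}

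\begin{proof}[Proof of Theorem~\ref{T:grid}]
Let $\rho$ be a one-parameter subgroup of $\SL(V)$ with $\fS_3$-invariant weight
spaces. By Proposition~\ref{P:symmetry} and \eqref{E:numerical}, it is enough to
find a monomial basis for $C$ of non-positive $\rho$-weight.

By Lemma~\ref{L:invariant}, there is a basis $u_1,\dots,u_k$ of $U$ such that
$xu_i$ and $yu_i$ are weight vectors of the same weight $r_i$. Since
$2\sum r_i=0$, the formula $\sigma(z)u_i=z^{r_i}u_i$ defines a one-parameter
subgroup $\sigma$ of $\SL(U)$. Lemma~\ref{L:pieces} below shows that $[R]_m$ and
$[D]_m$ are semistable. Hence $R$ and $D$ have monomial bases $\B_R$ and $\B_D$,
in the variables $u_i$, of non-positive $\sigma$-weight.

For a monomial $e=u_{i_1}\cdots u_{i_m}$, the factorization
\[
x^{m-j}y^je=(xu_{i_1})\cdots(xu_{i_{m-j}})\,(yu_{i_{m-j+1}})\cdots(yu_{i_m})
\]
expresses $x^{m-j}y^je$ as a monomial in the variables $xu_i,yu_i$ whose
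$\rho$-weight is the $\sigma$-weight of $e$. Lemma~\ref{L:basis} therefore gives a
monomial basis $\B$ for $C$ with
\begin{equation}\label{E:weight}
w_\rho(\B)=3\,w_\sigma(\B_R)+(m-2)\,w_\sigma(\B_D)\leq 0,
\end{equation}
as required.
\end{proof}

\begin{lemma}\label{L:pieces}
Each of $R$ and $D$ is preserved by a reductive subgroup of $\GL(U)$ acting
irreducibly on $U$. Consequently $[R]_m$ and $[D]_m$ are semistable for all
$m\geq 2$.
\end{lemma}

\begin{proof}
For $R$, take $\SL(2)$ acting on binary forms of degree $k-1$.

For $D$, choose coordinates for each of its points, and consider the evaluation
map $U\to\CC^{k+1}$. A non-zero form of degree $k-1$ cannot vanish at $k$ points.
So evaluation identifies $U$ with a hyperplane $\sum c_ia_i=0$ in which every
$c_i$ is non-zero. After rescaling the coordinates $a_i$, this hyperplane is
$\sum a_i=0$, the standard irreducible representation of $\fS_{k+1}$. The points
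of $D\subset\PP U$ are given by the functionals $a_i$, and $\fS_{k+1}$ permutes
them.

The last assertion follows from Proposition~\ref{P:symmetry}.
\end{proof}

\begin{remark}[The meaning of ``general'']\label{R:uniform}
Like the proof in \cite{AFS-even}, ours produces a dense open set of curves for
each $m$. The intersection of these sets is again open, because for formal reasons
they do not depend on $m$ once $m$ is large.

Indeed, the ideals of smooth canonical curves of genus $g$ share one Hilbert
function, by Noether's theorem. The monomial ideals $J$ with this Hilbert function
form an antichain, so there are finitely many of them \cite{Maclagan}. The sum
$v_J(m)\in\ZZ^g$ of the exponent vectors of the degree $m$ monomials outside $J$
is a polynomial in $m$ for $m\gg0$. Fix a curve and a system of coordinates, and
let $\mathcal J$ be the resulting set of monomial initial ideals. The least weight
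of a monomial basis for a weight vector $r$ is
$\min_{J\in\mathcal J}r\cdot v_J(m)$. The Hilbert-Mumford criterion in these
coordinates says that this minimum is non-positive for all integral, or
equivalently all real, $r\neq 0$ with $\sum r_i=0$. For large $m$ this is a
semialgebraic condition on $m$, so it is eventually true or eventually false.
There are only finitely many possible sets $\mathcal J$, so the threshold can be
chosen independently of the curve and the coordinates. The same reasoning, with a
strict inequality, applies to stability.
\end{remark}

\section{Stability results}\label{S:stability}

A Hilbert point is \emph{stable} if the vector $\xi$ has closed orbit and finite
stabilizer. By \eqref{E:quotient}, every $(3,k+1)$-curve on $S$ has the same
second Hilbert point as $S$. This point is fixed by $\SL(2)\times\SL(2)$, so it is
not stable; see \cite{FJ}. For $m\geq 3$, the second term in \eqref{E:weight}
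makes the inequality strict.

\begin{theorem}\label{T:stable}
For $m\geq 3$, the grid curve has stable $m^{th}$ Hilbert point. Hence so do a
general canonical curve and a general trigonal canonical curve of even genus
$g\geq 4$.
\end{theorem}

\begin{proof}
We first check that $[D]_m$ and $[C]_m$ have finite stabilizers. The ideals of $R$
and $S$ are generated by quadrics, and the line bundles $\O_{\PP^1}(n-k-1)$ and
$\O_S(m-3,n-k-1)$ are globally generated. So $D$ and $C$ are cut out by their
equations of degree $m$, and are preserved by the stabilizers of their Hilbert
points. The $k+1$ points of $D\subset\PP^{k-1}$ are in linearly general position,
so only the identity projectivity fixes all of them. Only the identity
projectivity fixes the connected non-degenerate curve $C$ pointwise, and $\Aut(C)$
is finite because every component contains at least three nodes. Both stabilizers
are therefore finite.

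Since $\fS_{k+1}$ acts irreducibly on $U$, Lemma~\ref{L:stable} below shows that
$[D]_m$ is stable. Now let $\rho$ be a non-trivial one-parameter subgroup of
$\SL(V)$ with $\fS_3$-invariant weight spaces. The subgroup $\sigma$ in the proof
of Theorem~\ref{T:grid} is then non-trivial, so by the stability of $[D]_m$ we may
choose $\B_D$ with $w_\sigma(\B_D)<0$. Equation \eqref{E:weight} gives
$w_\rho(\B)<0$. By Lemma~\ref{L:stable} again, $[C]_m$ is stable. Stability is
open, so the statement about general curves follows as in Corollary~\ref{C:main}.
\end{proof}

\begin{lemma}\label{L:stable}
Let $X\subset \PP E$ be preserved by a reductive subgroup $H\subset\GL(E)$.
Suppose that $[X]_m$ has finite stabilizer but is not stable. Then there is a
non-trivial one-parameter subgroup of $\SL(E)$ with $H$-invariant weight spaces
for which every monomial basis has non-negative weight.
\end{lemma}

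\begin{proof}
Let $\Sigma$ be the closed invariant cone of vectors with infinite stabilizer. It
does not contain $\xi$. The orbit of $\xi$ is not closed, and the orbits in its
boundary have smaller dimension, so they lie in $\Sigma$. Apply
Theorem~\ref{T:kempf} and split the weight filtration $H$-invariantly, as in
Proposition~\ref{P:symmetry}. We obtain $\rho$ with $H$-invariant weight spaces
such that $\lim_{z\to\infty}\rho(z)\xi\in\Sigma$. It is non-trivial because
$\xi\notin\Sigma$. The existence of the limit means that $w_\rho(\B)\geq 0$ for
every monomial basis $\B$.
\end{proof}

\begin{thebibliography}{AFS13}

\bibitem[AFS11]{AFS-even}
J.~Alper, M.~Fedorchuk, and D.~I. Smyth,
\emph{Finite Hilbert stability of canonical curves, II. The even-genus case},
arXiv:1110.5960 (2011).

\bibitem[AFS13]{AFS}
J.~Alper, M.~Fedorchuk, and D.~I. Smyth,
\emph{Finite Hilbert stability of (bi)canonical curves},
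Invent. Math. \textbf{191} (2013), 671--718; arXiv:1109.4986.

\bibitem[FJ13]{FJ}
M.~Fedorchuk and D.~Jensen,
\emph{Stability of 2nd Hilbert points of canonical curves},
Int. Math. Res. Not. IMRN (2013), no.~22, 5270--5287; arXiv:1111.5339.

\bibitem[Kem78]{Kempf}
G.~R. Kempf,
\emph{Instability in invariant theory},
Ann. of Math. (2) \textbf{108} (1978), 299--316.

\bibitem[Mac01]{Maclagan}
D.~Maclagan,
\emph{Antichains of monomial ideals are finite},
Proc. Amer. Math. Soc. \textbf{129} (2001), 1609--1615.

\bibitem[MS11]{MS}
I.~Morrison and D.~Swinarski,
\emph{Gr\"obner techniques for low-degree Hilbert stability},
Exp. Math. \textbf{20} (2011), 34--56; arXiv:0910.2047.

\end{thebibliography}

\end{document}
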